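# Convergence of tensor adaptive biasing force algorithms: exact free energy, inexact updates, and rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrlacher, Lelièvre and Monmarché proved that an idealized self-interacting adaptive biasing force (ABF) algorithm converges to a regularized free energy. We remove both the exact minimization and the regularization. For any number of reaction coordinates, we prove almost sure uniform convergence of the biasing force to the exact mean force, at rate $t^{-1/2+\epsilon}$. One alternating least squares step per update suffices, and no reweighting is needed. The only safeguard is a cap on the bias, which is eventually inactive. We also prove convergence results for the original greedy tensor algorithm. These rest on a new regularity estimate for greedy rank-one iterations.

## 1. Setting and results

### 1.1 Setting

Let $V$ be a smooth function of $x=(q,z)\in\mathbb T^p\times\mathbb T^d$, and let $\mu$ be the probability measure proportional to $e^{-V}dx$. Rescaling $V$ and time, we take the inverse temperature equal to 1. Let $H$ be the space of mean-zero functions in $H^1(\mathbb T^d)$, with norm $\|f\|=\|\nabla f\|_{L^2}$. The free energy $A\in H$ is defined by
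$$A(z)=-\log\int e^{-V(q,z)}dq+\text{const},\qquad\text{so that}\qquad \nabla A(z)=\mathbb E_\mu[\nabla_zV\mid z].$$

Fix $T>0$ and put $t_k=kT$. At time $t_k$ an algorithm chooses a smooth bias $U_k(z)$. The process $X=(Q,Z)$ then follows
$$dX_t=-\nabla(V-U_k)(X_t)\,dt+\sqrt2\,dB_t,\qquad t_k\le t\le t_{k+1}.$$
The plain ($\omega=0$) and reweighted ($\omega=1$) occupation measures are the probability measures
$$\nu^\omega_t\ \propto\ \int_0^te^{-\omega U_{\lfloor u/T\rfloor}(Z_u)}\,\delta_{X_u}\,du .$$
The bias is fitted with the cost
$$J_\nu(f)=\iint|\nabla_zV(q,y)-\nabla f(z)|^2K(y,dz)\,\nu(dq,dy)+\lambda\|f\|^2 .$$
We consider two regimes.

* **(R) Regularized.** $K$ is a Markov kernel with a smooth symmetric density, $\lambda\ge0$, $\lambda+\min K>0$, and $\omega=1$. This is the setting of [ELM].
* **(E) Exact.** $K(y,\cdot)=\delta_y$, $\lambda=0$, and $\omega\in\{0,1\}$.

Let $A_*$ be the minimizer of $J_\mu$ on $H$. It is smooth, and $A_*=A$ in regime (E). Write $\nu_k=\nu^\omega_{t_k}$ and $J_k=J_{\nu_k}$. Let $\Sigma_i\subset H$ be the set of products $\prod_jr_j(z_j)$ with $r_j\in H^1(\mathbb T)$ and $\int r_i=0$.

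### 1.2 Previous results

Ehrlacher, Lelièvre and Monmarché [ELM, Theorems 2 and 3] work in regime (R) and take $U_k$ to be the exact minimizer of $J_k$. They prove that $\nu^1_t\to\mu$ and $\|\nabla U_k-\nabla A_*\|_\infty\to0$ almost surely, and they compute the asymptotic variance of $\nu^1_t(\varphi)$. Separately, they prove that a greedy tensor algorithm minimizes $J_\nu$ for a fixed $\nu$. They point out [ELM, §1.4] that these results cover neither their tensor algorithm, which makes finitely many greedy steps per update, nor the use of alternating least squares (ALS) within a step. Their implementation also drops the kernel and the reweighting [ELM, §4.3].

Benaïm, Bréhier and Monmarché [BBM] remove the reweighting, using a fixed narrow kernel and an exact Helmholtz projection. They prove almost sure convergence, without a rate, to a limit within $O(\text{kernel width})$ of $A$.

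Convergence to $A$ itself is known for mean-field ABF, where the law of $X_t$ replaces the occupation measure [LRS, AL, LMM]. This corresponds to infinitely many replicas. Related results for adaptive biasing potentials are in [BB, LLM]. I know of no earlier theorem giving convergence to $A$ for a single self-interacting ABF diffusion, or convergence with inexact tensor updates.

### 1.3 Exact free energy with inexact updates

Fix a smooth 1-Lipschitz function $\chi_R$ with $|\chi_R|\le R+1$ and $\chi_R(u)=u$ on $[-R,R]$. Let
$$M_k=\lceil k^\eta\rceil,\quad 0<\eta\le\tfrac1{15d},\qquad N_k=(2M_k+1)^d .$$
If $A_*$ is real analytic, we also allow $M_k=\lceil\log^2(k+1)\rceil$. Let $H_k\subset H$ consist of the trigonometric polynomials of degree at most $M_k$ in each variable.

**Algorithm S.** Fix $\kappa\ge0$ and $R>\|A_*\|_\infty$. In regime (E), any $R>\max V-\min V$ will do. Set $A_0=U_0=0$. At time $t_k$, $k\geq1$:

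1. Independently of the past, draw $i$ uniformly in $\{1,\dots,d\}$ and draw $w_k=\prod_jr_j(z_j)\in\Sigma_i\cap H_k$. The coefficients of the $r_j$ in the real orthonormal Fourier basis are independent standard Gaussians, except that $r_i$ has no constant term.
2. Choose, measurably, any $A_k\in H_k$ such that
$$J_k(A_k)\le\inf_{c\in\mathbb R}\big\{J_k(A_{k-1}+cw_k)+\kappa\|cw_k\|^2\big\}.\tag{1}$$
3. Set $U_k=\chi_R\circ A_k$.

For example, start from $g=w_k$, minimize $J_k(A_{k-1}+g)+\kappa\|g\|^2$ over **one factor** of $g$, and put $A_k=A_{k-1}+g$. This single ALS step has at most $2M_k+1$ unknowns and satisfies (1). Further ALS steps, and further terms that decrease $J_k$, preserve (1). The optional penalty on the increment was proposed in [ELM, §4.4].

**Theorem 1.** *Run Algorithm S in regime (R) or (E), with any $d$ and $T$.*

*(a) Almost surely,*
$$\|\nabla A_k-\nabla A_*\|_\infty=O\big(N_k\sqrt{\log k/k}\big),$$
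*and $U_k=A_k$ for all large $k$. Moreover $\nu^1_t\to\mu$ and $\nu^0_t\to\pi:=e^{A_*}\mu/\mu(e^{A_*})$ weakly.*

*(b) For smooth $\varphi$, $\sqrt t\,(\nu^1_t(\varphi)-\mu(\varphi))$ converges in law to a centred Gaussian with variance $2\mu(e^{A_*})\,\mu(e^{A_*}|\nabla\psi|^2)$, where*
$$-\Delta\psi+\nabla(V-A_*)\cdot\nabla\psi=e^{-A_*}(\varphi-\mu(\varphi)).$$

*(c) In regime (E), unless $V$ has the form $V_1(q)+V_2(z)$, the quantity $\sqrt k\,\|\nabla A_k-\nabla A\|_\infty$ does not tend to $0$ in probability.*

So in regime (E) the limit is the exact free energy, the limiting histogram of $Z$ is exactly flat, and the variance is that of sampling with the true free energy as bias. The rate is $k^{-1/2+\epsilon}$ for any prescribed $\epsilon>0$. For analytic $V$ it is $k^{-1/2}(\log k)^{2d+1/2}$. By (c), the exponent $1/2$ is sharp for this algorithm.

### 1.4 The original greedy algorithm

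We next consider Algorithm 3 of [ELM], in which the factors range over all of $H^1(\mathbb T)$.

**Algorithm G.** Work in regime (R), fix $m\ge d$, and set $A_0=U_0=0$. At time $t_k$ put $f_k^0=A_{k-1}$. For $0\le n<m$, put
$$f_k^{n+1}=f_k^n+g_k^n,\qquad g_k^n\in\operatorname*{argmin}_{g\in\Sigma_i}J_k(f_k^n+g),\qquad i=1+(n\bmod d).$$
Set $U_k=A_k=f_k^m$.

Minimizers exist [ELM, Proposition 4], and we fix any measurable rule for selecting them. The condition $m\ge d$ is needed: otherwise every $A_k$ has zero integral over $(z_1,\dots,z_{d-1})$.

**Algorithm G$_R$** adds two safeguards. It uses $U_k=\chi_R\circ A_k$, and it *restarts* from $f_k^0=0$ when $\|A_{k-1}\|>R$.

**Theorem 2.** *There is $R_0=R_0(V,K,\lambda,m)$ such that the following holds for $R\ge R_0$.*

*(a) For every $d$ and $T$, Algorithm G$_R$ almost surely restarts finitely often and satisfies $\nu^1_t\to\mu$ and $\|A_k-A_*\|\to0$. For Algorithm G, these two convergences hold almost surely on the event $\{\sup_k(\|A_k\|+\|A_k\|_\infty)<\infty\}$.*

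*(b) If $d\le5$, Algorithm G$_R$ almost surely satisfies $A_k\to A_*$ in $H^\sigma$ for every $\sigma<11/4$. In particular the convergence is uniform, and the cap is eventually inactive.*

*(c) If $d\le5$, the unmodified Algorithm G has all the convergence properties in (a) and (b) with probability tending to $1$ as $T\to\infty$.*

The range $d\le5$ includes the dimensions used in the experiments of [ELM].

**Limitations.** I do not prove that Algorithm G is almost surely stable, nor that Theorem 2(c) holds for $d\ge6$. Time discretization is not treated. Constants depend on $d$ and on the temperature.

Below, $c$ and $C$ are positive constants that may change from line to line. In almost sure asymptotic statements they may be random. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The σ-field $\mathcal F_k$ contains everything up to and including the choice of $U_k$.

## 2. Sampling with a bounded adaptive bias

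We use the Poisson equation method, as in [BB, ELM]. Here we need estimates that do not assume uniform bounds on the derivatives of the bias.

Call a smooth function $\varphi$ *1-centred* if $\mu(\varphi)=0$, and *0-centred* if $\mathbb E_\mu[\varphi\mid z]=0$. If $\varphi$ is $\omega$-centred, then $\int e^{(1-\omega)U-V}\varphi=0$ for every smooth $U=U(z)$. Hence there is a unique smooth mean-zero solution $\psi_U$ of
$$-\nabla\cdot(e^{U-V}\nabla\psi_U)=e^{(1-\omega)U-V}\varphi .$$
Equivalently, $-L_U\psi_U=e^{-\omega U}\varphi$, where $L_U=\Delta-\nabla(V-U)\cdot\nabla$.

**Lemma 3.** *Suppose $\|\varphi\|_\infty\le1$ and $\|U\|_\infty,\|U'\|_\infty\le R+1$. There are $C$ and $\alpha\in(0,1]$, depending only on $V$ and $R$, such that:*

1. $\|\psi_U\|_\infty\le C$ and $\|\psi_U-\psi_{U'}\|_\infty\le C\|U-U'\|_{L^2}^\alpha$;
2. $\|\nabla\psi_U\|_\infty\le C(1+\|\nabla U\|_\infty)$ and $\|\psi_U-\psi_{U'}\|_\infty\le C(1+\|\nabla U\|_\infty)\|U-U'\|_\infty$.

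*Also, for times in $[T/2,T]$, the transition density of $L_U$ is at least $c(V,R,T)>0$.*

*Proof.* We use the following classical estimates. Let $\psi$ have mean zero and solve $-\nabla\cdot(\rho\nabla\psi)=f+\nabla\cdot G$ on the torus, with $\rho$ between two positive constants. Then
$$\|\psi\|_{H^1}\le C(\|f\|_{L^2}+\|G\|_{L^2}),\qquad \|\psi\|_{C^{\delta}}+\|\nabla\psi\|_{L^{2+\delta}}\le C(\|f\|_\infty+\|G\|_\infty),\tag{2}$$
where $C$ and $\delta>0$ depend only on the dimension and the bounds on $\rho$. These are the energy estimate, the De Giorgi–Nash estimate [GT, Theorem 8.24], and Meyers' estimate [M].

Apply (2) to $\psi_U$, with $\rho=e^{U-V}$ and $f=e^{(1-\omega)U-V}\varphi$. This bounds $\psi_U$ in $C^\delta$ and $\nabla\psi_U$ in $L^{2+\delta}$. With $\rho',f'$ defined from $U'$,
$$-\nabla\cdot\big(\rho'\nabla(\psi_{U'}-\psi_U)\big)=f'-f+\nabla\cdot\big((\rho'-\rho)\nabla\psi_U\big).\tag{3}$$
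The energy estimate and Hölder's inequality bound $\|\psi_{U'}-\psi_U\|_{L^2}$ by $C$ times a positive power of $\|U-U'\|_{L^2}$. Interpolation with the $C^\delta$ bound proves item 1.

The equation gives $\|\Delta\psi_U\|_\infty\le C(1+\|\nabla U\|_\infty)\|\nabla\psi_U\|_\infty+C$. Combine this with the standard inequality
$$\|\nabla\psi\|_\infty^2\le C\|\psi\|_\infty\|\Delta\psi\|_\infty\tag{4}$$
to get the gradient bound. The rest of item 2 follows from (2) and (3).

Finally, $L_U=\rho^{-1}\nabla\cdot(\rho\nabla)$ satisfies the parabolic Harnack inequality, with constants depending only on the dimension and the bounds on $\rho$ [SC]. The transition density with respect to $\rho\,dx$ is a positive solution of $\partial_tu=L_Uu$ of mass one. Its maximum at time $T/4$ is therefore at least $c$. A Harnack chain gives the lower bound. ∎

Suppose now that $\|U_k\|_\infty\le R+1$ for all $k$. Let $\mathcal M$ be the continuous local martingale with $\mathcal M_0=0$ and $d\mathcal M_t=\sqrt2\,\nabla\psi_{U_k}(X_t)\cdot dB_t$ on $[t_k,t_{k+1}]$. By Itô's formula, for $t_k\le u\le v\le t_{k+1}$,
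$$\mathcal M_v-\mathcal M_u=\psi_{U_k}(X_v)-\psi_{U_k}(X_u)+\int_u^v(e^{-\omega U_k}\varphi)(X_t)\,dt .$$
In particular
$$|\mathcal M_v-\mathcal M_u|\le C(1+v-u),\tag{5}$$
so $\mathcal M$ is a martingale. Summing over update periods gives
$$\Big|\int_{t_n}^{t_{n'}}(e^{-\omega U_{\lfloor t/T\rfloor}}\varphi)(X_t)\,dt-(\mathcal M_{t_{n'}}-\mathcal M_{t_n})\Big|\le C+\sum_{n<k<n'}\|\psi_{U_k}-\psi_{U_{k-1}}\|_\infty .\tag{6}$$

**Proposition 4.** *Suppose $\|U_k\|_\infty\le R+1$ and, almost surely,*
$$\sum_{k\le n}(1+\|\nabla U_k\|_\infty)\|U_k-U_{k-1}\|_\infty=o(\sqrt n).\tag{7}$$

*(i) For any uniformly bounded deterministic sequence $(\varphi_i)$ of $\omega$-centred functions, almost surely*
$$\max_{i\le n}|\nu^\omega_{t_n}(\varphi_i)|=O\big(\sqrt{\log n/n}\big).$$
*Also $\nu^1_t\to\mu$ almost surely.*

*(ii) Suppose in addition that $U_k\to A_*$ in $C^1$ almost surely. Then $\nu^0_t\to\pi$ almost surely. For $\omega$-centred $\varphi$, $\sqrt t\,\nu^\omega_t(\varphi)$ converges in law to a centred Gaussian with variance $2\pi(|\nabla\psi_{A_*}|^2)/\pi(e^{-\omega A_*})^2$.*

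*Proof.* The normalizing constant of $\nu_t^\omega$ lies between $ct$ and $Ct$. By (5), Azuma's inequality and Borel–Cantelli, the martingales associated with $\varphi_1,\dots,\varphi_n$ are uniformly $O(\sqrt{n\log n})$ at time $t_n$. By Lemma 3 and (7), the right side of (6) over $[0,t_n]$ is $o(\sqrt n)$, uniformly in $i$. This proves the bound. Applying it to a countable dense family of test functions gives $\nu_t^1\to\mu$.

Under the hypothesis of (ii), for continuous $h$,
$$\nu^0_t(h)=\nu^1_t(he^{A_*})/\nu_t^1(e^{A_*})+o(1)\longrightarrow\pi(h).$$
Lemma 3 shows that $\psi_{U_k}\to\psi_{A_*}$ uniformly, with bounded Laplacians. By (4), the gradients converge uniformly. Thus $\langle\mathcal M\rangle_t/t\to2\pi(|\nabla\psi_{A_*}|^2)$. The normalizing constant divided by $t$ tends to $\pi(e^{-\omega A_*})$. The result follows from (6) and the central limit theorem for continuous martingales. ∎

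## 3. Proof of Theorem 1

We first show that the bias varies slowly, without knowing its limit. Proposition 4 then identifies the limit.

Write $J_\nu(f)=J_\nu(0)-2l_\nu(f)+b_\nu(f,f)$. The forms $l_\nu$ and $b_\nu$ are affine in $\nu$, and
$$|l_\nu(f)|\le C\|\nabla f\|_\infty,\qquad|b_\nu(f,g)|\le C\|\nabla f\|_\infty\|\nabla g\|_\infty .$$
Put $l_k=l_{\nu_k}$, $b_k=b_{\nu_k}$ and $|f|_k^2=b_k(f,f)$. For $f\in H_k$,
$$\|f\|_\infty+\|\nabla f\|_\infty\le C\sqrt{N_k}\,\|f\|,\qquad\|f\|\le CN_k\|f\|_{L^2}.\tag{8}$$

Let $\Pi_k$ be the Fourier projection onto $H_k$. Put $W_k=N_k^5$, and let $I_k$ be the set of integers in $(k-W_k,k]$. Call $j$ a *jump* if $M_j\ne M_{j-1}$. Both choices of $M_k$ have the following properties for large $k$:

* $\log^2k\le N_k\le Ck^{1/15}$;
* $I_k$ contains at most one jump;
* $\|\nabla(A_*-\Pi_kA_*)\|_\infty=O(1/k)$.

### Step 1. Coercivity

We claim that almost surely, for all large $k$,
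$$|f|_k^2\ge c\|f\|^2\qquad\text{for all }f\in H_k.\tag{9}$$
In regime (R) this follows from $\lambda+\min K>0$.

In regime (E), let $\mathfrak m_j=\int_{t_j}^{t_{j+1}}\delta_{Z_t}dt$ and $\bar{\mathfrak m}_j=\mathbb E[\mathfrak m_j\mid\mathcal F_j]$. Lemma 3 gives $\bar{\mathfrak m}_j\ge c\,dz$. By Azuma's inequality and Borel–Cantelli, the Fourier coefficients of $\sum_{j<k}(\mathfrak m_j-\bar{\mathfrak m}_j)$ with index in $[-2M_k,2M_k]^d$ are uniformly $O(\sqrt{k\log k})$. For $f\in H_k$, the absolute values of the Fourier coefficients of $|\nabla f|^2$ sum to at most $N_k\|f\|^2$. Hence
$$\sum_{j<k}\mathfrak m_j(|\nabla f|^2)\ge\big(ck-CN_k\sqrt{k\log k}\big)\|f\|^2 .$$
The weights $e^{-\omega U_j}$ are bounded above and below, so (9) follows.

For large $k$, $J_k$ therefore has a unique minimizer $\hat A_k$ on $H_k$, and
$$J_k(f)=J_k(\hat A_k)+|f-\hat A_k|_k^2\qquad(f\in H_k).$$
Taking $f=0$ gives $|\hat A_k|_k\le\|\nabla_zV\|_\infty$. Sums involving $\hat A_k$ will start at a sufficiently large random index.

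We have $\nu_k=(1-\gamma)\nu_{k-1}+\gamma\nu'$ for a probability measure $\nu'$ and some $\gamma\le C/k$. By (8) and (9),
$$|f|_k\le(1+CN_k/k)\,|f|_{k-1}\qquad(f\in H_{k-1}).\tag{10}$$
Thus $\Delta_k:=|\hat A_k-\hat A_{k-1}|_k$ is bounded. If $k$ is not a jump, the normal equations give, for $f\in H_k$,
$$b_k(\hat A_k-\hat A_{k-1},f)=\gamma\big(l_{\nu'}(f)-b_{\nu'}(\hat A_{k-1},f)\big)\le CN_k\|f\|/k .$$
Consequently
$$\Delta_k\le CN_k/k\quad\text{unless $k$ is a jump.}\tag{11}$$

### Step 2. A random rank-one direction gives a contraction

Consider the linear form $F(f)=l_k(f)-b_k(A_{k-1},f)$ on $H_k$. It is determined before $i$ and $w_k$ are drawn. Let $\|F\|_*$ be its norm with respect to $L^2$.

Condition on the past and on $i$. Then $\mathbb EF(w_k)^2$ is the sum of the squared coefficients of $F$ on the tensor Fourier basis functions that are nonconstant in $z_i$. For at least one $i$, this is at least $\|F\|_*^2/d$.

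Since $F(w_k)$ is multilinear in $d$ independent Gaussian vectors,
$$\mathbb EF(w_k)^4\le3^d\big(\mathbb EF(w_k)^2\big)^2 .$$
Indeed, write $F(w_k)=\sum_\xi G_\xi F_\xi$, where $(G_\xi)$ is one of these vectors. The fourth moment equals $3\,\mathbb E(\sum F_\xi^2)^2\le3\big(\sum(\mathbb EF_\xi^4)^{1/2}\big)^2$, and we induct on $d$.

For the favourable $i$, the Paley–Zygmund inequality gives $F(w_k)^2\ge\|F\|_*^2/(2d)$ with probability at least $3^{-d}/4$. By Markov's inequality, $\|w_k\|_{L^2}^2>8\cdot3^dN_k$ has probability at most $3^{-d}/8$. Call $k$ *good* if
$$F(w_k)^2\ge\frac{\|F\|_*^2\,\|w_k\|_{L^2}^2}{16d\,3^dN_k}.$$
Given the past, $k$ is good with probability at least $p_0=3^{-d}/(8d)$. Since $W_k\ge\log^2k$, Azuma's inequality and Borel–Cantelli show that, almost surely, $I_k$ contains at least $p_0W_k/2$ good indices for all large $k$.

For large $k$, put $u=\hat A_k-A_{k-1}$. Then $F=b_k(u,\cdot)$, so $\|F\|_*\ge c|u|_k$ by (9) and Poincaré's inequality. Condition (1) says that
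$$|A_k-\hat A_k|_k^2\le|u|_k^2-\frac{F(w_k)^2}{|w_k|_k^2+\kappa\|w_k\|^2}.$$
By (8), the denominator is at most $CN_k^3\|w_k\|_{L^2}^2$. With $x_k=|A_k-\hat A_k|_k$, we obtain from (10)
$$x_k\le\big(1-cN_k^{-4}\mathbf 1_{k\text{ good}}\big)\big((1+CN_k/k)\,x_{k-1}+\Delta_k\big).$$

### Step 3. Slow variation

Iterate this inequality over $I_k$. The expanding factors have product at most 2, because $N_kW_k/k\to0$. The contracting factors have product at most $e^{-cN_k}\le1/k$. Hence, for large $k$,
$$x_k\le\frac2k\,x_{k-W_k}+2\sum_{j\in I_k}\Delta_j .$$
The sum is bounded, by (11) and because $I_k$ contains at most one jump. So $(x_k)$ is bounded, and therefore
$$x_k\le CN_k^6/k+2\sum_{\text{jumps }j\in I_k}\Delta_j .\tag{12}$$

At most $M_nW_n\le N_n^6$ indices $k\le n$ have a jump in $I_k$. It follows that
$$\sum_{k\le n}\|A_k-A_{k-1}\|\le C+C\sum_{k\le n}(x_k+\Delta_k)=O(N_n^6\log n).$$
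Also $\|A_k\|=O(1)$. By (8) and the Lipschitz property of $\chi_R$, the sum in (7) is $O(N_n^7\log n)=o(\sqrt n)$. Thus Proposition 4(i) applies.

### Step 4. Identification of the limit

For smooth $f\in H$, define
$$\varphi_f(x)=l_{\delta_x}(f)-b_{\delta_x}(A_*,f).$$
In regime (R), $\mu(\varphi_f)=0$ is the Euler–Lagrange equation for $A_*$. In regime (E), $\varphi_f=(\nabla_zV-\nabla A)\cdot\nabla f$ has zero conditional mean given $z$. So $\varphi_f$ is $\omega$-centred in all cases. The normal equations read
$$b_k(\hat A_k-A_*,f)=\nu_k(\varphi_f)\qquad(f\in H_k).\tag{13}$$

Take the orthonormal basis $(f_i)$ of $H$ made of products of sines and cosines. Order it so that its first $N_k-1$ elements span $H_k$. The gradients $\nabla f_i$ are uniformly bounded. Proposition 4(i) and Cauchy–Schwarz give
$$|\nu_k(\varphi_f)|\le C\varrho_k\|f\|\quad(f\in H_k),\qquad \varrho_k:=\sqrt{N_k\log k/k}.$$
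Take $f=\hat A_k-\Pi_kA_*$ in (13). Using (9),
$$|\hat A_k-\Pi_kA_*|_k\le C\varrho_k+|A_*-\Pi_kA_*|_k=O(\varrho_k).$$
Together with (10), this shows that $\Delta_j=O(\varrho_k)$ for all $j\in I_k$, including a jump. Since $N_k^6/k=O(k^{-3/5})$, (12) now gives $x_k=O(\varrho_k)$.

Hence $\|A_k-\Pi_kA_*\|=O(\varrho_k)$, and (8) yields the rate in (a). As $R>\|A_*\|_\infty$, the cap is eventually inactive. Proposition 4 gives the rest of (a), and (b).

For (c), the hypothesis means that $\partial_{z_j}V-\partial_jA\not\equiv0$ for some $j$. With $f=\sin2\pi z_j$ we have $\varphi_f\not\equiv0$. So $\sqrt k\,\nu_k(\varphi_f)$ has a nondegenerate Gaussian limit, by Proposition 4(ii). For the infinitely many deterministic $k$ such that $I_k$ has no jump, (8), (12) and (13) give
$$|\nu_k(\varphi_f)|\le C\|\nabla A_k-\nabla A\|_\infty+O(N_k^{13/2}/k).$$
The last term is $o(k^{-1/2})$, which proves (c). ∎

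## 4. Greedy steps with a moving metric

From now on we work in regime (R). Constants written $c,C$ do not depend on $R$ or $T$. Constants written $C_R$ may also depend on $R$ and $\min(T,1)$.

Put $\theta_\nu(z)=\lambda+\int K(y,z)\,\nu(dq,dy)$. Define
$$B_\phi(f,g)=\int\phi\,\nabla f\cdot\nabla g,\qquad\|f\|_\theta^2=B_\theta(f,f).$$
We extend $B_\phi$ bilinearly to complex functions. The family $\Theta=\{\theta_\nu\}\cup\{1\}$ is uniformly positive and bounded in every $C^r$. If $\mathcal A[\nu]$ denotes the minimizer of $J_\nu$ on $H$, then
$$J_\nu(f)=J_\nu(\mathcal A[\nu])+\|f-\mathcal A[\nu]\|_{\theta_\nu}^2 .$$

Weak convergence of probability measures is metrized by
$$|\nu-\nu'|_\circ=\sum_{\ell\in\mathbb Z^{p+d}}\langle\ell\rangle^{-p-d-1}|\hat\nu(\ell)-\hat\nu'(\ell)| .$$
The maps $\nu\mapsto\theta_\nu$ and $\nu\mapsto\mathcal A[\nu]$ are bounded and Lipschitz from this metric into every $C^r$. This follows from the smoothness of $K$ and $V$, and from elliptic regularity for
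$$\nabla\cdot(\theta_\nu\nabla\mathcal A[\nu])=\nabla\cdot\int\nabla_zV(q,y)K(y,\cdot)\,d\nu .$$

### 4.1 The size of a residual on rank-one functions

For a mean-zero $e\in H^1$, possibly complex, define
$$[e]_\phi=\sup_{\|w\|_{H^1}\le1}|B_\phi(e,w)|,\qquad [e]=[e]_1,\qquad\{e\}=\sup_{\|w\|_{L^2}\le1}\Big|\int ew\Big| .$$
The suprema run over complex rank-one functions $w=\prod_jr_j(z_j)$.

**Lemma 5.** *Let $r=d+4$. For $\theta\in\Theta$ and smooth complex $\phi$ and $v$,*
$$[e]_\phi\le C\|\phi\|_{C^r}[e]_\theta,\qquad\Big|\int ev\Big|\le C\|v\|_{C^r}[e]_\theta .$$
*In particular, the norms $[\cdot]_\theta$, $\theta\in\Theta$, are uniformly equivalent.*

*Proof.* Multiplication by $e^{2\pi i\ell\cdot z}$ preserves rank one. Expand a smooth $h$ in Fourier series. For rank-one $w$, this writes $hw$ as a sum of rank-one functions $w_\ell$ with
$$\sum_\ell\|w_\ell\|_{H^\sigma}\le C\|h\|_{C^{d+2}}\|w\|_{H^\sigma},\qquad\sigma=0,1.\tag{14}$$
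With $h=\phi/\theta$, integration by parts gives
$$B_\phi(e,w)=B_\theta(e,hw)+\int e\,\nabla\cdot(w\,\theta\nabla h).$$
Each $\partial_jw$ is rank-one, so (14) implies
$$[e]_\phi\le C\|\phi\|_{C^r}\big([e]_\theta+\{e\}\big).\tag{15}$$

It remains to show that $\{e\}\le C[e]_\theta$. The heat semigroup $P_t$ preserves rank one, a fact also exploited in [DDGS]. Let $w$ be rank-one with $\|w\|_{L^2}\le1$, and let $0<\tau\le1$. Then
$$\int ew=\int e\,P_\tau w+\int_0^\tau B_1(e,P_tw)\,dt .$$
Since $\|P_tw\|_{H^1}\le Ct^{-1/2}$, (15) bounds the second term by $C\sqrt\tau\,([e]_\theta+\{e\})$.

The first term equals $B_\theta(e,u)$, where $u$ is the mean-zero solution of $-\nabla\cdot(\theta\nabla u)=P_\tau w-\int w$. Elliptic regularity gives $\|u\|_{C^{d+2}}\le C_\tau$. By (14), applied to $u\cdot1$, this term is at most $C_\tau[e]_\theta$.

Choosing $\tau$ small gives $\{e\}\le C[e]_\theta$. Both claims now follow from (14) and (15). ∎

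### 4.2 One update

Write
$$\theta_k=\theta_{\nu_k},\qquad e_k^n=\mathcal A[\nu_k]-f_k^n,\qquad a_k^2=\sum_{n<m}\|g_k^n\|_{\theta_k}^2 .$$

All iterates are smooth. Indeed, suppose $e_k^n$ is smooth and $g_k^n=r(z_j)P\ne0$, where $P$ is the product of the other factors. The Euler–Lagrange equation for $r$ has the form $-(h_1r')'+h_2r=h_3$. Here $h_1=\int\theta_kP^2>0$ and $h_2=\int\theta_k|\nabla P|^2$, with integration over the other variables. Also $h_3=-\int P\,\nabla\cdot(\theta_k\nabla e_k^n)$, up to a constant Lagrange multiplier. These three functions of $z_j$ are smooth, so $r$ is smooth.

Each $\Sigma_i$ is closed under scalar multiplication. Minimality of $g_k^n$ in $\Sigma_i$ therefore gives
$$B_{\theta_k}(e_k^{n+1},g_k^n)=0,\qquad|B_{\theta_k}(e_k^n,w)|\le\|g_k^n\|_{\theta_k}\|w\|_{\theta_k}\quad(w\in\Sigma_i).\tag{16}$$
In particular $J_k(A_k)=J_k(f_k^0)-a_k^2$.

If $w$ is real and rank-one, then $w-\int w=\sum_iw_i$, where $w_i$ is the projection of $w$ onto the frequencies with $\xi_1=\dots=\xi_{i-1}=0$ and $\xi_i\ne0$. We have $w_i\in\Sigma_i$ and $\|w_i\|\le\|w\|$. A complex rank-one function splits into $2^d$ real ones, up to unimodular constants and with no larger $H^1$ norms. Each $\Sigma_i$ is used during the update, and $\|e_k^n-e_k^{n'}\|\le Ca_k$. So (16) and Lemma 5 give
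$$[e_k^n]\le Ca_k\qquad(0\le n\le m).\tag{17}$$

Consider Algorithm G$_R$. Choose $R_0$ so large that, for all $\nu$ and all $\|f\|>R_0$,
$$J_\nu(f)\ge J_\nu(0)+1,\qquad\|\mathcal A[\nu]-f\|_{\theta_\mu}^2\ge\|\mathcal A[\nu]\|_{\theta_\mu}^2+1.\tag{18}$$
Let $\iota_k$ be the indicator of a restart at update $k$. Put
$$E_k=\|e_k^0\|_{\theta_\mu}^2,\qquad\varepsilon_k=|\nu_{k+1}-\nu_k|_\circ .$$

**Lemma 6.** *There is $\epsilon_0>0$, independent of $R$ and $T$, such that $|\nu_k-\mu|_\circ\le\epsilon_0$ implies*
$$E_{k+1}\le E_k-ca_k^2-\iota_{k+1}+C\varepsilon_k^2.\tag{19}$$

*Proof.* By (16),
$$\|e_k^n\|_{\theta_\mu}^2-\|e_k^{n+1}\|_{\theta_\mu}^2=\|g_k^n\|_{\theta_\mu}^2+2B_{\theta_\mu-\theta_k}(e_k^{n+1},g_k^n).$$
Lemma 5 and (17) bound the absolute value of the last term by $C\epsilon_0a_k^2$. For small $\epsilon_0$, summing over $n$ gives $\|e_k^m\|_{\theta_\mu}^2\le E_k-ca_k^2$.

Let $\delta_k=\mathcal A[\nu_{k+1}]-\mathcal A[\nu_k]$. It is $O(\varepsilon_k)$ in every $C^r$. Integration by parts, Lemma 5 and (17) give $|B_{\theta_\mu}(e_k^m,\delta_k)|\le Ca_k\varepsilon_k$. By (18),
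$$E_{k+1}\le\|e_k^m+\delta_k\|_{\theta_\mu}^2-\iota_{k+1}.$$
Expand the square and use Young's inequality. ∎

### 4.3 Convergence of the occupation measure

Let $k_j=\lfloor j^{3/2}\rfloor$. For $k_j\le k<k_{j+1}$, put $\bar\nu_k=\nu_{k_j}$ and $\zeta_k=|\nu_k-\bar\nu_k|_\circ$.

**Lemma 7.** *For Algorithm G$_R$ we have the deterministic bounds $\varepsilon_k\le C_R/k$ and $\zeta_k\le C_Rk^{-2/3}$. Moreover*
$$\mathbb E|\nu_k-\mu|_\circ\le C_RT^{-1/2}k^{-\alpha/2},\qquad\mathbb E\sum_{k\ge1}|\bar\nu_{k+1}-\bar\nu_k|_\circ\le C_RT^{-1/2}.$$
*In particular $\nu_t^1\to\mu$ almost surely.*

*Proof.* The weights are bounded above and below, so $\|\nu_{k+1}-\nu_k\|_{TV}\le C_R/k$. This gives the deterministic bounds.

Since $\|f_k^0\|\le R$ and greedy steps decrease $J_k$, we have $\|A_k\|\le C_R$. By (18), for $k\ge2$,
$$a_k^2+\iota_k\le J_{k-1}(A_{k-1})-J_k(A_k)+C_R/k .$$
Also $\|A_k-A_{k-1}\|^2\le C_R(a_k^2+\iota_k)$. Hence $\sum_{n<k\le2n}\|A_k-A_{k-1}\|^2\le C_R$ for all $n$. Put $u_k=\|U_k-U_{k-1}\|_{L^2}^\alpha$. Hölder's inequality on dyadic blocks gives
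$$\sum_{k\le n}u_k\le C_Rn^{1-\alpha/2},\qquad\sum_ku_k/k\le C_R.\tag{20}$$

Let $\nu_{n,n'}$ be the normalized reweighted occupation measure of $[t_n,t_{n'}]$. Cut each period into $\lceil T\rceil$ equal pieces. By (5), the martingale increment in (6) has variance at most $C_RT(n'-n)$. Apply (6) and Lemma 3 to centred sines and cosines:
$$\mathbb E|\nu_{n,n'}-\mu|_\circ\le\frac{C_R}{\sqrt T}\Big(\frac1{\sqrt{n'-n}}+\frac1{n'-n}\,\mathbb E\sum_{n<k<n'}u_k\Big).$$
Taking $n=0$ and using (20) proves the first expectation bound.

Next, $k_{j+1}-k_j\asymp\sqrt j$, and $\nu_{k_{j+1}}-\nu_{k_j}=\gamma_j(\nu_{k_j,k_{j+1}}-\nu_{k_j})$ with $0\le\gamma_j\le C_R/j$. Therefore
$$\mathbb E|\nu_{k_{j+1}}-\nu_{k_j}|_\circ\le\frac{C_R}{\sqrt T}\Big(j^{-5/4}+j^{-1-3\alpha/4}+\mathbb E\sum_{k_j<k<k_{j+1}}\frac{u_k}k\Big).$$
Summing over $j$ proves the second bound. Thus $\bar\nu_k$ converges almost surely, and its limit is $\mu$ by the first bound. The deterministic bounds extend the convergence to $\nu^1_t$. ∎

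### 4.4 Proof of Theorem 2(a)

Almost surely, (19) holds for all large $k$, and $\sum\varepsilon_k^2<\infty$. So there are finitely many restarts, $\sum a_k^2<\infty$, and $E_k$ converges.

To identify the limit we use an argument of Jones [J], also used in [ELM]. The function $f_k^0$ is a sum of some of the rank-one terms $g_j^n$ with $j<k$. By Lemma 5 and (17),
$$E_k=B_{\theta_\mu}\big(e_k^0,\mathcal A[\nu_k]-f_k^0\big)\le Ca_k\Big(1+\sum_{j<k}a_j\Big)=O(a_k\sqrt k).$$
Since $\sum a_k^2<\infty$, we have $\liminf a_k\sqrt k=0$. Hence $E_k\to0$. As $\mathcal A[\nu_k]\to A_*$, this gives $\|A_k-A_*\|\to0$.

Finally, drive G and G$_R$ by the same Brownian motion. They coincide on the event that the iterates of G satisfy $\|A_k\|+\|A_k\|_\infty\le R$ for all $k$. Take the union over integers $R\ge R_0$. ∎

## 5. Propagation of regularity

For $d\ge2$, a bound in $H^1$ does not control the height of the barriers created by the bias. We now bound a higher Sobolev norm along the whole iteration. The regularity of a single best low-rank approximation in $L^2$ was studied in [U]. Here we need an estimate that survives infinitely many steps.

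Set $s=7/4$. Let $\Lambda_j$ be the Fourier multiplier with symbol $\langle\xi_j\rangle^s$. On $H$, the quantity $\sum_j\|\Lambda_je\|^2$ is equivalent to $\|e\|_{H^{11/4}}^2$.

**Lemma 8.** *Let $e\in H$ be smooth and let $\theta\in\Theta$. Let $g$ minimize $\|e-g\|_\theta$ over $\Sigma_i$, and put $e'=e-g$. Then, for each $j$,*
$$|B_\theta(\Lambda_je',\Lambda_jg)|\le C\,[e']^{1/s}\,\|\Lambda_je'\|^{1-1/s}\,\|\Lambda_jg\| .$$

*Proof.* Write $\Lambda=\Lambda_j$. It acts on only one factor of $g$ and preserves means. So $g+t\Lambda^2g\in\Sigma_i$ for all real $t$. Minimality gives
$$0=B_\theta(e',\Lambda^2g)=\int\Lambda(\theta\nabla e')\cdot\nabla\Lambda g .$$
Expand $\theta=\sum_\ell\hat\theta(\ell)\phi_\ell$, where $\phi_\ell=e^{2\pi i\ell\cdot z}$. We obtain
$$B_\theta(\Lambda e',\Lambda g)=-\sum_\ell\hat\theta(\ell)\,B_{\phi_\ell}(Q_\ell e',\Lambda g),$$
where $Q_\ell$ has symbol $\langle\xi_j+\ell_j\rangle^s-\langle\xi_j\rangle^s$. This symbol is bounded in modulus by $C\langle\ell\rangle^s\langle\xi_j\rangle^{s-1}$. Since $\Lambda g$ is rank-one with mean zero, Lemma 5 gives
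$$|B_{\phi_\ell}(Q_\ell e',\Lambda g)|\le C\langle\ell\rangle^r\,[Q_\ell e']\,\|\Lambda g\| .$$

A bounded multiplier in the single variable $z_j$ has operator norm, for $[\cdot]$, at most the supremum of its symbol. This is because its transpose preserves rank one. Split $Q_\ell e'$ according to whether $\langle\xi_j\rangle\le N$, and use $[\cdot]\le\|\cdot\|$ on the high frequencies. For every $N>0$,
$$[Q_\ell e']\le C\langle\ell\rangle^s\big(N^{s-1}[e']+N^{-1}\|\Lambda e'\|\big).$$
Optimize in $N$ and sum over $\ell$, using the rapid decay of $\hat\theta$. ∎

Fix a sufficiently small $\epsilon_1>0$, independent of $R$ and $T$. Let $\Omega(k_0)$ be the event on which
$$|\nu_k-\mu|_\circ\le\epsilon_0\quad\text{and}\quad\varepsilon_k\le k^{-15/16}\qquad\text{for all }k\ge k_0,$$
$$\sum_{k\ge k_0}\big(\zeta_k^2+|\bar\nu_{k+1}-\bar\nu_k|_\circ\big)\le\epsilon_1 .$$

**Proposition 9.** *Let $d\le5$. Suppose $\Omega(k_0)$ holds and there is no restart at updates $k_0,\dots,k_*$. Then $\|A_k\|_{H^{11/4}}\le C_1$ for $k_0\le k\le k_*$. The constant $C_1$ depends only on $V,K,\lambda,m,k_0$ and $\|A_{k_0-1}\|_{H^{11/4}}$.*

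*Proof.* Constants in this proof have the same dependence as $C_1$. Let $\bar\theta_k=\theta_{\bar\nu_k}$ and
$$S_k^n=\sum_j\|\Lambda_je_k^n\|_{\bar\theta_k}^2,\qquad S=1+\max_{k_0\le k\le k_*,\ 0\le n\le m}S_k^n .$$
The number $S$ is finite because the iterates are smooth. We use $\bar\theta_k$ instead of $\theta_k$ because its increments are summable.

*Growth of the higher norm.* For one greedy step, write $e=e_k^n$, $g=g_k^n$ and $e'=e-g$. Then
$$\|\Lambda_je'\|_{\bar\theta_k}^2=\|\Lambda_je\|_{\bar\theta_k}^2-\|\Lambda_jg\|_{\bar\theta_k}^2-2B_{\bar\theta_k}(\Lambda_je',\Lambda_jg).$$
Lemma 8, (17) and the bound $\|\theta_k-\bar\theta_k\|_\infty\le C\zeta_k$ give
$$|B_{\bar\theta_k}(\Lambda_je',\Lambda_jg)|\le C\big(\zeta_k\|\Lambda_je'\|+a_k^{1/s}\|\Lambda_je'\|^{1-1/s}\big)\|\Lambda_jg\| .$$
Young's inequality absorbs $\|\Lambda_jg\|$ into the negative term. Since $\zeta_k^2\le\epsilon_1$ is small, we get
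$$S_k^{n+1}\le(1+C\zeta_k^2)S_k^n+Ca_k^{2/s}S^{1-1/s}.$$

Between updates, $e_{k+1}^0=e_k^m+\delta_k$. In the cross term $B_{\bar\theta_k}(\Lambda_je_k^m,\Lambda_j\delta_k)$, move all derivatives off $e_k^m$. Lemma 5 and (17) then bound it by $Ca_k\varepsilon_k$. Thus
$$S_{k+1}^0\le\big(1+C|\bar\nu_{k+1}-\bar\nu_k|_\circ\big)\big(S_k^m+Ca_k^2+C\varepsilon_k^2\big).$$
By (19), $\sum_{k\ge k_0}(a_k^2+\varepsilon_k^2)\le C$. The discrete Gronwall lemma gives $S\le C+CS^{1-1/s}\sum_{k=k_0}^{k_*}a_k^{2/s}$. Hence
$$S^{1/s}\le C+C\sum_{k=k_0}^{k_*}a_k^{2/s}.\tag{21}$$

*Decay of the energy.* Expand $e=e_k^0$ in Fourier series in $(z_2,\dots,z_d)$, as $e=\sum_{\xi'}e_{\xi'}$. Each $e_{\xi'}$ is rank-one with mean zero, so
$$\|e_{\xi'}\|^2=B_1(e,\overline{e_{\xi'}})\le C[e]\,\|e_{\xi'}\| .$$
By (17), $\|e_{\xi'}\|\le Ca_k$. Since $d\le5$, at most $CN^4$ frequencies satisfy $\langle\xi'\rangle\le N$. Therefore, for every $N>0$,
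$$E_k\le CN^4a_k^2+CN^{-2s}S .$$
Optimizing in $N$ gives $a_k^2\ge cE_k(E_k/S)^{2/s}$.

Note that $\varepsilon_k^2\le k^{-15/8}=k^{-1-s/2}$. By (19), $v_k=E_k/S$ satisfies
$$v_{k+1}\le v_k-cv_k^{1+2/s}+Ck^{-1-s/2}\qquad(k_0\le k\le k_*).$$
For a large constant $C'$, the sequence $y_k=v_k+C'k^{-s/2}$ then satisfies $y_{k+1}\le y_k-cy_k^{1+2/s}$. So $y_k^{-2/s}$ increases by at least a fixed constant at each step. It follows that
$$E_k\le CSk^{-s/2}\qquad(k_0\le k\le k_*).$$

*Closing the estimate.* Summing (19) gives, for $k_0\le L\le k_*$,
$$\sum_{k\ge L}a_k^2\le C\min\big(1,SL^{-s/2}\big).$$
Hölder's inequality and $s=7/4$ give
$$\sum_{L\le k<2L}a_k^{2/s}\le C\min\big(L^{3/7},\,S^{1/s}L^{-1/14}\big).$$
Sum over $L=2^lk_0\le k_*$. Use the first bound when $L\le L_0$ and the second when $L>L_0$. Then (21) becomes
$$S^{1/s}\le C+CL_0^{3/7}+CL_0^{-1/14}S^{1/s}.$$
Choose $L_0$ so large that the last term is absorbed. This gives $S\le C$. Since $A_k=\mathcal A[\nu_k]-e_k^m$, the proposition follows. ∎

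### Proof of Theorem 2(b) and (c)

For $d\le5$, $H^{11/4}(\mathbb T^d)$ embeds in the continuous functions. With $k_0=1$ and $A_0=0$, Proposition 9 therefore gives a bound $\|A_k\|+\|A_k\|_\infty\le C_2$, where $C_2$ does not depend on $R$ or $T$. Increase $R_0$ so that $R_0>\max(C_2,\|A_*\|_\infty)$.

**(b)** By Lemma 7 and part (a), almost surely there is a $k_0$ such that $\Omega(k_0)$ holds and no restart occurs from update $k_0$ on. Proposition 9 is a pathwise statement, so $(A_k)$ is bounded in $H^{11/4}$. Interpolation with part (a) gives convergence in $H^\sigma$ for every $\sigma<11/4$. Taking $\sigma>5/2$ gives uniform convergence, so the cap is eventually inactive.

**(c)** Run G$_{R_0}$ and let $T\to\infty$. By Lemma 7, $\nu_k\to\mu$ in probability for each fixed $k$, and $\sum_k|\bar\nu_{k+1}-\bar\nu_k|_\circ\to0$ in probability. The deterministic bounds in that lemma are uniform for $T\ge1$. Hence $\sup_kk^{15/16}\varepsilon_k$ and $\sum_k\zeta_k^2$ also tend to zero in probability. So does
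$$\sup_k|\nu_k-\mu|_\circ\le|\nu_1-\mu|_\circ+\sum_k|\bar\nu_{k+1}-\bar\nu_k|_\circ+\sup_k\zeta_k .$$
Thus $\mathbb P(\Omega(1))\to1$.

On $\Omega(1)$, suppose there is no restart up to update $k$. Proposition 9 gives $\|A_k\|+\|A_k\|_\infty<R_0$. So the cap is inactive at update $k$, and there is no restart at update $k+1$. By induction, neither safeguard is ever used. Hence G coincides with G$_{R_0}$ on $\Omega(1)$, and (c) follows from (a) and (b). ∎
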